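\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbb{E}}
\DeclareMathOperator{\LIS}{LIS}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Cograph}{Cograph}
\DeclareMathOperator{\Sample}{Sample}
\DeclareMathOperator{\Leb}{Leb}

\title{Greedy bounds for independent sets in random cographs and increasing subsequences\\ in separable permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bassino, Bouvel, Drmota, F\'eray, Gerin, Maazoun and Pierrot proved that uniform random cographs, and more generally all random graphs converging to a Brownian cographon of parameter $p<1$, have sublinear independence number. We derive their theorem and its permutation analog from an elementary inequality: a cograph with $n$ vertices has independence number at most $\sqrt{n\gamma}$, where $\gamma$ is the mean size of its random greedy independent set.

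First, we bound $\gamma$ by growing a random binary tree one leaf at a time. This gives a short discrete proof of the theorem in full generality.

Second, we compute the generating series of $\gamma$ for labeled cographs, unlabeled cographs and separable permutations. For these three models we obtain another proof, which requires no Brownian limit theorem and improves $o(n)$ to $O(n^{7/8})$.
\end{abstract}

\section{Introduction}

We state the results for graphs and then for permutations, before comparing the method with earlier ones.

\subsection{Independent sets in random cographs}

Graphs are finite and simple, and the \emph{size} $|G|$ of a graph $G$ is the number of its vertices. The \emph{join} of several graphs is their disjoint union together with all edges between different ones. A \emph{cograph} is a graph built from single vertices by disjoint unions and joins; equivalently, it has no induced path $P_4$ on four vertices \cite{CLB}. We write $\alpha(G)$ for the largest size of an \emph{independent set} of $G$, that is, of a set of pairwise non-adjacent vertices.

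In connection with the Erd\H{o}s--Hajnal conjecture, Kang, McDiarmid, Reed and Scott \cite{KMRS} showed that for most graphs $H$, almost all graphs with no induced copy of $H$ contain a clique or an independent set of linear size. They asked what happens for $H=P_4$. Since cographs are closed under complementation, the following theorem of Bassino, Bouvel, Drmota, F\'eray, Gerin, Maazoun and Pierrot shows that $P_4$ is an exception.

\begin{theorem}[{\cite[Theorem 1.2]{Source}}]\label{thm:cographs}
If $\bm G_n$ is uniform among the labeled, or among the unlabeled, cographs of size $n$, then $\alpha(\bm G_n)/n\to0$ in probability.
\end{theorem}

Our main purpose is to give a simple proof of this theorem and of its universal version, Theorem~\ref{thm:universal} below. The same idea also provides a rate.

\begin{theorem}\label{thm:rate}
In both settings of Theorem~\ref{thm:cographs}, there are constants $c_1,c_2>0$ such that
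\[ c_1\,n^{3/4}\le \ex[\alpha(\bm G_n)]\le c_2\,n^{7/8}\qquad(n\ge1). \]
\end{theorem}

\begin{remark}
The upper bound rules out the order $n/\log n$ suggested in \cite[Remark 1.5]{Source}. Borga, Da Silva and Gwynne \cite[Section 1.3]{BDG} asked for power-law bounds in the uniform models, and we know of no earlier upper bound of this kind. Our exponents should not be sharp: the true one is conjectured in \cite{ABBDS} to be $0.815\ldots$
\end{remark}

\subsection{Increasing subsequences in random separable permutations}

The \emph{direct sum} (resp.\ \emph{skew sum}) of two permutations is their concatenation, with values shifted so that the second lies entirely above (resp.\ below) the first. A permutation is \emph{separable} if it is built from permutations of size $1$ by these two operations. Let $\LIS(\sigma)$ be the largest length of an increasing subsequence of $\sigma$.

The \emph{inversion graph} $\inv(\sigma)$ has an edge between positions $i<j$ when $\sigma(i)>\sigma(j)$. The map $\inv$ turns direct sums into disjoint unions and skew sums into joins, and $\LIS(\sigma)=\alpha(\inv(\sigma))$.

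\begin{theorem}\label{thm:separable}
If $\bm\sigma_n$ is uniform among the separable permutations of size $n$, then
\begin{enumerate}
\item[(i)] $\LIS(\bm\sigma_n)/n\to0$ in probability \textup{\cite[Theorem 1.7]{Source}};
\item[(ii)] $c_1\,n^{3/4}\le\ex[\LIS(\bm\sigma_n)]\le c_2\,n^{7/8}$ for some constants $c_1,c_2>0$ and all $n\ge1$.
\end{enumerate}
\end{theorem}

\subsection{Proof methods and universality}

Uniform cographs, labeled or not, converge in distribution to the Brownian cographon $\bm W^{1/2}$ \cite{Cographon,Stufler}, and uniform separable permutations converge in distribution to the Brownian separable permuton $\bm\mu^{1/2}$ \cite{Separable}. Theorems~\ref{thm:cographs} and~\ref{thm:separable}(i) are thus contained in the following statement.

\begin{theorem}[{\cite[Theorems 1.9 and 1.10]{Source}}]\label{thm:universal}
Fix $p\in[0,1)$.
\begin{enumerate}
\item[(i)] If random graphs $\bm G_n$ of size $n$ converge in distribution to $\bm W^p$, then $\alpha(\bm G_n)/n\to0$ in probability.
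\item[(ii)] If random permutations $\bm\sigma_n$ of size $n$ converge in distribution to $\bm\mu^p$, then $\LIS(\bm\sigma_n)/n\to0$ in probability.
\end{enumerate}
\end{theorem}

The proof in \cite{Source} takes place in the continuum. It combines the semicontinuity of the independence number of graphons \cite{HR}, Aldous' decomposition of the Brownian excursion, and a fixed point argument for the Wasserstein distance. Two later papers study samples of size $k$ from $\bm W^p$ and $\bm\mu^p$. Using a fragmentation process, Borga, Da Silva and Gwynne \cite{BDG} obtain power-law bounds, with upper exponent about $0.975$ when $p=1/2$. Adhikari, Borga, Budzinski, Da Silva and S\'enizergues \cite{ABBDS} find the exact exponent and a scaling limit. Either result gives Theorem~\ref{thm:universal} for $0<p<1$ by the averaging argument of Section~\ref{ssec:completing}, but both require much more work. We use no result of these three papers.

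We replace the maximum $\alpha$ by an average. The \emph{greedy algorithm} scans the vertices of a graph $G$ in a given order, and accepts a vertex when none of its neighbors has been accepted. Let $\gamma(G)$ be the mean number of accepted vertices when the order is uniformly random. Clearly $\gamma(G)\le\alpha(G)$. The key observation is that cographs also satisfy
\[ \alpha(G)^2\le |G|\,\gamma(G). \]
A maximum independent set can change completely when a vertex is added to the graph, whereas the greedy algorithm never revises a decision. For this reason $\gamma$ is easy to follow along R\'emy's construction of uniform binary trees \cite{Remy}, and a one-step recursion gives the upper exponent $(3+p)/4$ for samples from $\bm W^p$.

Several ingredients have precedents. The random greedy algorithm is classical; see \cite{KMMS} for its history. At a join it keeps one side with probability proportional to its size, so it is a randomized relative of the rule ``keep the larger side'' behind the \emph{lower} bound of \cite{BDG}. R\'emy's construction is applied to the same trees in \cite{ABBDS}. Our recursion is that of a P\'olya urn, a tool used for other growing series-parallel structures in \cite{Mahmoud}. Finally, the averaging argument is a finite form of the easy half of \cite[Lemma 2.5]{Source}, and we pass from permutations to graphs as in \cite[Section 2.4]{Source}.

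\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:prelim} recalls what the hypotheses of Theorem~\ref{thm:universal} say about finite samples. The whole proof of that theorem, and so of all the sublinearity results, is in Section~\ref{sec:proof}.
\item Sections~\ref{sec:cographs} and~\ref{sec:perms} prove the additional Theorems~\ref{thm:rate} and~\ref{thm:separable}(ii). From Sections~\ref{sec:prelim} and~\ref{sec:proof} they use only Section~\ref{ssec:inequality}.
\end{itemize}
We do not revisit the other topic of \cite{Source}, the expected number of independent sets of a given size.

\section{Preliminaries: binary trees and samples of the Brownian limits}\label{sec:prelim}

\subsection{Decorated binary trees}

A \emph{binary tree} of size $k$ is a rooted tree with $k$ leaves whose internal nodes have two children each. It has $2k-1$ nodes, leaves included. Unless otherwise stated, children are unordered and the leaves are labeled $1,\dots,k$.

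If each internal node of a binary tree $t$ is decorated with $0$ or $1$, let $\Cograph(t)$ be the graph on the leaves in which two leaves are adjacent when their closest common ancestor carries a $1$. It is a cograph, with $0$ standing for disjoint union and $1$ for join.

Fix $p\in[0,1)$. Let $\bm T_k$ be a uniform binary tree of size $k$ with independent decorations, each equal to $0$ with probability $p$, and set
\[ \bm H_k=\Cograph(\bm T_k). \]

We couple these trees by \emph{R\'emy's construction} \cite{Remy}. Given $\bm T_k$, choose one of its $2k-1$ nodes uniformly and call it $x$. Put in its place a new node $y$, whose children are $x$ (with its subtree) and a new leaf $k+1$. Decorate $y$ independently, with $0$ with probability $p$. The result has the law of $\bm T_{k+1}$, because every binary tree of size $k+1$ arises in exactly one way: $x$ must be the sibling of the leaf $k+1$.

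\subsection{Convergence to the Brownian cographon and permuton}

A \emph{graphon} is a symmetric measurable function $W:[0,1]^2\to[0,1]$. The graph $\Sample_k(W)$ is obtained by drawing independent uniform points $\bm U_1,\dots,\bm U_k$ in $[0,1]$ and then joining each pair $i,j$ independently with probability $W(\bm U_i,\bm U_j)$. The only property of the random graphon $\bm W^p$ that we need is that
\begin{equation}\label{eq:sample}
\Sample_k(\bm W^p)\overset{d}{=}\bm H_k\quad\text{as unlabeled graphs, for all }k\ge1;
\end{equation}
see \cite[Proposition 4.3]{Cographon}. In \cite{Stufler} the limit is defined in this way.

For permutations, let $\bm b_k$ be a uniform \emph{plane unlabeled} binary tree of size $k$, decorated like $\bm T_k$. Reading $0$ as direct sum and $1$ as skew sum gives a permutation $\perm(\bm b_k)$ of size $k$.

The standard criteria for graphon and permuton convergence translate the hypotheses of Theorem~\ref{thm:universal} as follows. Here $k$ is fixed, $\bm K$ is a uniform $k$-subset of $\{1,\dots,n\}$ independent of everything else, and $n\to\infty$.
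\begin{itemize}
\item[(G)] If $\bm G_n\to\bm W^p$ in distribution, then the induced subgraph $\bm G_n[\bm K]$ converges in distribution to $\bm H_k$, as an unlabeled graph. This is \eqref{eq:sample} together with \cite[Theorem 3.1]{DJ}; see also \cite[Theorem 3.8]{Cographon}.
\item[(P)] If $\bm\sigma_n\to\bm\mu^p$ in distribution, then the pattern (relative order) of the entries of $\bm\sigma_n$ at the positions in $\bm K$ converges in distribution to $\perm(\bm b_k)$. See \cite[Theorem 3.1 and Definition 3.5]{Dichotomy}.
\end{itemize}

\section{Proof of the sublinearity results through the greedy algorithm}\label{sec:proof}

\subsection{A deterministic inequality}\label{ssec:inequality}

Let $G$ be the disjoint union or the join of $G_1,\dots,G_d$. Then
\begin{align}
\gamma(G)&=\sum_i\gamma(G_i) &&\text{for a disjoint union,}\label{eq:union}\\
|G|\,\gamma(G)&=\sum_i|G_i|\,\gamma(G_i) &&\text{for a join.}\label{eq:join}
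\end{align}
Indeed, on a disjoint union the algorithm runs separately in each $G_i$. On a join, the first vertex lies in $G_i$ with probability $|G_i|/|G|$. Given this event, all vertices outside $G_i$ are rejected, and the order induced on $G_i$ is still uniform.

\begin{lemma}\label{lem:key}
Every cograph $G$ satisfies $\alpha(G)^2\le|G|\,\gamma(G)$.
\end{lemma}

\begin{proof}
We use induction on the size, the case of one vertex being trivial. If $G$ is a disjoint union of smaller cographs $G_i$, the Cauchy--Schwarz inequality and \eqref{eq:union} give
\[ \alpha(G)=\sum_i\alpha(G_i)\le\sum_i\sqrt{|G_i|\,\gamma(G_i)}\le\sqrt{|G|\,\gamma(G)}. \]
If $G$ is their join, an independent set lies in a single $G_i$, and \eqref{eq:join} gives
\[ \alpha(G)^2=\max_i\alpha(G_i)^2\le\sum_i|G_i|\,\gamma(G_i)=|G|\,\gamma(G).\qedhere \]
\end{proof}

\subsection{Running the greedy algorithm on a growing tree}

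\begin{proposition}\label{prop:greedy}
For all $k\ge1$, we have $\ex[\gamma(\bm H_k)]\le3\,k^{(1+p)/2}$.
\end{proposition}

\begin{proof}
Let $\bm S_k$ be the set accepted by the greedy algorithm on $\bm H_k$ in the order $1,\dots,k$. The law of $\bm H_k$ is invariant under relabeling, so $\ex[\gamma(\bm H_k)]=\ex|\bm S_k|$. In R\'emy's construction, $\bm H_k$ is the subgraph of $\bm H_{k+1}$ induced by $\{1,\dots,k\}$. Hence $\bm S_{k+1}$ is either $\bm S_k$ or $\bm S_k\cup\{k+1\}$.

Color red the leaves in $\bm S_k$ and all their ancestors in $\bm T_k$, and let $\bm R_k\ge|\bm S_k|$ be the number of red nodes. Consider the step that inserts $y$ and $k+1$ at a node $x$.
\begin{itemize}
\item \emph{Suppose that $x$ is not red.} Take a leaf $\ell$ in the subtree of $x$. It was rejected, so it has a neighbor $s\in\bm S_k$, and $s$ lies outside that subtree. In $\bm T_{k+1}$, the pairs $\{s,\ell\}$ and $\{s,k+1\}$ have the same closest common ancestor. Thus $k+1$ is adjacent to $s$ and is rejected, and no red node is created.
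\item \emph{Suppose that $x$ is red.} Its ancestors are already red, so the only possible new red nodes are $y$ and $k+1$. If $y$ carries a $1$, then $k+1$ is adjacent to an element of $\bm S_k$ in the subtree of $x$, and is rejected. The mean number of new red nodes is therefore at most $1+p$.
\end{itemize}
Given $\bm T_k$, the second case has probability $\bm R_k/(2k-1)$. Consequently
\[ \ex[\bm R_{k+1}]\le\Big(1+\frac{1+p}{2k-1}\Big)\ex[\bm R_k]=\frac{2k+p}{2k-1}\,\ex[\bm R_k]. \]
Since $\bm R_1=1$ and $\sum_{j=1}^{k-1}\frac1{2j+1}\ge\frac12\log\frac{2k}3$, we conclude that
\[ \ex[\bm R_k]\le\prod_{j=1}^{k-1}\frac{2j+p}{2j-1}
=(2k-1)\prod_{j=1}^{k-1}\Big(1-\frac{1-p}{2j+1}\Big)
\le2k\Big(\frac{3}{2k}\Big)^{\frac{1-p}2}\le3\,k^{\frac{1+p}2}.\qedhere \]
\end{proof}

\subsection{Completing the proof}\label{ssec:completing}

By Lemma~\ref{lem:key}, Jensen's inequality and Proposition~\ref{prop:greedy},
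\begin{equation}\label{eq:Hk}
\frac{\ex[\alpha(\bm H_k)]}{k}\le\sqrt{\frac{\ex[\gamma(\bm H_k)]}{k}}\le\sqrt3\;k^{-(1-p)/4}\xrightarrow[k\to\infty]{}0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
(i) Let $I$ be a maximum independent set of a graph $G$ of size $n\ge k$. Then $I\cap\bm K$ is independent in $G[\bm K]$ and has mean size $k\alpha(G)/n$. Hence $\alpha(G)/n\le\ex[\alpha(G[\bm K])]/k$. Averaging over $G=\bm G_n$ and using (G), we get, for every $k$,
\[ \limsup_{n\to\infty}\frac{\ex[\alpha(\bm G_n)]}{n}\le\frac{\ex[\alpha(\bm H_k)]}{k}. \]
By \eqref{eq:Hk} the left-hand side is $0$, and Markov's inequality finishes the proof.

(ii) The inversion graph of $\perm(\bm b_k)$ is isomorphic to $\Cograph(\bm b_k)$. Labeling the leaves of $\bm b_k$ uniformly and forgetting the plane order gives a tree distributed as $\bm T_k$, since every labeled binary tree of size $k$ has $2^{k-1}$ plane orders. So (P) shows that $\inv(\bm\sigma_n)[\bm K]$ converges in distribution to $\bm H_k$, as an unlabeled graph. This is all that the proof of (i) uses, and $\alpha(\inv(\bm\sigma_n))=\LIS(\bm\sigma_n)$.
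\end{proof}

\begin{remark}
We also recover the continuous statement \cite[Theorem 3.4]{Source}: almost surely, every measurable $I\subseteq[0,1]$ such that $\bm W^p=0$ almost everywhere on $I\times I$ is a null set. For a fixed graphon $W$, put $a_k(W)=\ex[\alpha(\Sample_k(W))]/k$. If $W=0$ almost everywhere on $I\times I$, then $\{i\le k:\bm U_i\in I\}$ is almost surely an independent set of the sample, so $\Leb(I)\le\inf_ka_k(W)$. By \eqref{eq:sample} and \eqref{eq:Hk}, the variable $\inf_ka_k(\bm W^p)$ has mean $0$.
\end{remark}

\section{Expected size of the greedy independent set in uniform cographs}\label{sec:cographs}

Let $\bm G_n$ be a uniform labeled or unlabeled cograph of size $n$. We shall prove that
\begin{equation}\label{eq:goal}
\ex[\gamma(\bm G_n)]\sim\kappa\,n^{3/4},
\end{equation}
with $\kappa>0$ depending on the model. Theorem~\ref{thm:rate} follows, since Lemma~\ref{lem:key} gives
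\[ \ex[\gamma(\bm G_n)]\le\ex[\alpha(\bm G_n)]\le\sqrt{n\,\ex[\gamma(\bm G_n)]}. \]
Generating series are exponential in the labeled case and ordinary in the unlabeled case.

\subsection{Combinatorial preliminaries}

Call a graph \emph{co-connected} if its complement is connected. The one-vertex graph is both connected and co-connected, and every larger cograph is exactly one of the two. Every cograph is in a unique way a disjoint union of connected cographs, and in a unique way a join of co-connected ones \cite{CLB}.

Let $L(z)$ count connected cographs or, by complementation, co-connected ones. Then $M=1+2L-z$ counts all cographs together with the graph with no vertices, and
\[ M(z)=e^{L(z)}\quad\text{(labeled)},\qquad M(z)=\exp\Big(\sum_{j\ge1}L(z^j)/j\Big)\quad\text{(unlabeled)}. \]

A \emph{$\Delta$-domain} at $\rho>0$ is a set $\{z:|z|<r,\ z\ne\rho,\ |\arg(z-\rho)|>\theta\}$ with $r>\rho$ and $0<\theta<\pi/2$. We use the classical enumeration of cographs in the following form. In both models, $L$ has radius of convergence $\rho\in(0,1)$ and is analytic in a $\Delta$-domain at $\rho$, in which
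\begin{equation}\label{eq:sqrt}
2-M(z)\sim c\,\sqrt{1-z/\rho}\qquad(z\to\rho)
\end{equation}
for some $c>0$. This is the smooth implicit-function schema \cite[Theorem VII.3]{FS}, whose characteristic equation here reads $M(\rho)=2$. See \cite[Example VII.12]{FS} for the labeled case, and \cite{RT}, \cite[Section 6]{Cographon} and \cite{Stufler} for the unlabeled case. By the transfer theorem \cite[Corollary VI.1]{FS}, $[z^n]L(z)$ is asymptotic to a positive multiple of $\rho^{-n}n^{-3/2}$.

\subsection{Proof of Theorem~\ref{thm:rate}: enumeration}

Let $A$, $B$ and $C$ be the series of connected, co-connected and all cographs respectively, each graph $G$ having weight $\gamma(G)$. Thus $C=A+B-z$, and
\begin{equation}\label{eq:ratio}
\ex[\gamma(\bm G_n)]=\frac{[z^n]C(z)}{2\,[z^n]L(z)}\qquad(n\ge2).
\end{equation}

\begin{proposition}\label{prop:series}
Set $\Phi=2/M-1$. There is a series $Q$ with nonnegative coefficients, constant term $1$ and radius of convergence larger than $\rho$, such that
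\begin{equation}\label{eq:C}
C(z)=\frac1{\sqrt{\Phi(z)}}\int_0^z\frac{Q(w)}{\sqrt{\Phi(w)}}\,dw .
\end{equation}
\end{proposition}

\begin{proof}
We claim that
\begin{equation}\label{eq:system}
C=M\,(A+a),\qquad C'=M\,(B'+b),
\end{equation}
where $a=b=0$ in the labeled case, while in the unlabeled case
\[ a(z)=\sum_{j\ge2}A(z^j),\qquad b(z)=\sum_{j\ge2}z^{j-1}B'(z^j). \]
By \eqref{eq:union}, $C$ counts cographs with one distinguished component $F$, weighted by $\gamma(F)$. In the labeled case this gives $C=MA$. In the unlabeled case, the cographs with at least $j$ components isomorphic to $F$ have series $z^{j|F|}M(z)$. Multiplying by $\gamma(F)$ and summing over $F$ and $j\ge1$ gives the first equation. By \eqref{eq:join}, the same reasoning applies to joins with the weight $|F|\gamma(F)$. This replaces $C$ and $A$ by $zC'$ and $zB'$, and gives the second equation.

Substituting \eqref{eq:system} into $C'=A'+B'-1$ yields $C'=(C/M)'+C'/M-Q$, where $Q=1+a'+b$. Equivalently, $\Phi C'+\frac12\Phi'C=Q$, that is, $(\sqrt\Phi\,C)'=Q/\sqrt\Phi$. Since $C(0)=0$, we obtain \eqref{eq:C}. Finally, $A$ and $B$ have radius of convergence $\rho$, because $1\le\gamma(G)\le|G|$. So $Q$ converges for $|z|<\sqrt\rho$, and $\sqrt\rho>\rho$.
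\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}: asymptotics}\label{ssec:asymptotics}

All coefficients of $M$ are positive, $M(0)=1$ and $M(\rho)=2$. Hence $|M(z)-1|<1$ for $|z|\le\rho$, $z\ne\rho$, and $\Phi$ has neither zeros nor poles there. Near $\rho$, \eqref{eq:sqrt} gives $\Phi(z)\sim\frac c2\sqrt{1-z/\rho}$. By compactness, we can shrink the $\Delta$-domain so that $\Phi$ and $Q$ are analytic in it and $\Phi$ does not vanish. The domain is simply connected, so \eqref{eq:C} continues $C$ analytically to it.

Let $J(z)$ be the integral in \eqref{eq:C}. Its integrand is positive on $[0,\rho)$ and is $O(|\rho-w|^{-1/4})$ near $\rho$. Therefore $J(\rho-\varepsilon)$ has a limit $J_0\in(0,\infty)$ as $\varepsilon\downarrow0$. If $z$ is in the domain and $|z-\rho|=\varepsilon$, integrating along a circular arc gives $J(z)-J(\rho-\varepsilon)=O(\varepsilon^{3/4})$. It follows that
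\[ C(z)\sim J_0\sqrt{2/c}\;(1-z/\rho)^{-1/4} \]
as $z\to\rho$ in the $\Delta$-domain. By the transfer theorem, $[z^n]C(z)$ is asymptotic to a positive multiple of $\rho^{-n}n^{-3/4}$. With \eqref{eq:ratio}, this proves \eqref{eq:goal} and Theorem~\ref{thm:rate}.\qed

\section{Expected length of the greedy increasing subsequence}\label{sec:perms}

It remains to prove Theorem~\ref{thm:separable}(ii). A separable permutation is in a unique way a direct sum of sum-indecomposable separable permutations, and likewise for skew sums. In size at least $2$, it is indecomposable for exactly one of the two operations. Reversal exchanges the two kinds of indecomposable permutations, so they have the same ordinary series $L$, and $2L-z=L/(1-L)$. Solving this equation, we find
\[ L(z)=\frac{1+z-\sqrt{1-6z+z^2}}4,\qquad\rho=3-2\sqrt2,\qquad L(\rho)=1-\frac1{\sqrt2}. \]

Let $A$, $B$ and $C$ count sum-indecomposable, skew-indecomposable and all separable permutations $\sigma$, with weight $\gamma(\inv(\sigma))$. Again $C=A+B-z$. Distinguishing one block of a sum leaves a possibly empty sequence of blocks on each side. So \eqref{eq:union} and \eqref{eq:join} give \eqref{eq:system} with $a=b=0$ and
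\[ M=(1-L)^{-2}=(1+2L-z)^2 . \]
Consequently \eqref{eq:C} holds with $Q=1$. This series $M$ has positive coefficients and constant term $1$, is analytic in a $\Delta$-domain at $\rho$, and satisfies \eqref{eq:sqrt}. Moreover, $[z^n]L(z)$ is again asymptotic to a positive multiple of $\rho^{-n}n^{-3/2}$. Section~\ref{ssec:asymptotics} therefore applies unchanged, and shows that $\ex[\gamma(\inv(\bm\sigma_n))]\sim\kappa\,n^{3/4}$ for some $\kappa>0$. Since $\inv(\bm\sigma_n)$ is a cograph, Lemma~\ref{lem:key} and the inequality $\gamma\le\alpha$ give Theorem~\ref{thm:separable}(ii).\qed

\end{document}
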